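\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{examp}{Example}
\newenvironment{example}{\begin{examp}}{\hfill$\Diamond$\end{examp}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gind}{\Gamma^{\mathrm{ind}}}

\begin{document}
\title{{\bf Complementarity and the Block-Model Limit of Network Formation: A Correction and a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of \citet{betancourt} says that a network formation game with positive motif values and concave neighborhood values converges to a stochastic block model, found by a finite-dimensional optimization. I show that the statement is false in two ways, and I give a short proof of a corrected one. The original statement is recovered when no motif contains a mutual link and neighborhood values are linear. Mutual links require the two links of a pair to be drawn jointly. Nonlinear neighborhood values require a uniqueness condition on a linearized problem. The proof uses symmetry and positive correlation between links, and needs no graphons, regularity lemma or large deviation principle.
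\end{abstract}

\section{Introduction}
When agents revise their links myopically and with noise, the long-run distribution of the network is a Gibbs measure on an exponentially large set. Theorem 1 of \citet{betancourt} reduces this measure to a small object. Agents have finitely many types, and they value both repeated sub-structures (motifs) and the composition of their neighborhoods. The theorem asserts that the scaled normalization constant converges to the maximum of an explicit function of a type-by-type matrix of linking probabilities. It also asserts that, if the maximizer is unique, the network resembles the corresponding stochastic block model. The argument builds a large deviation principle for colored directed graphons and then solves a variational problem over them.

The theorem cannot be proved at its stated strength, because it is false. I give two counterexamples that satisfy all of its hypotheses. In the first, agents value mutual links, and the two links of a pair stay correlated however large the network is. In the second, a concave neighborhood value makes it profitable to treat agents of the same type differently.

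My main result, Theorem \ref{thm:main}, repairs both problems. For linear neighborhood values it gives the normalization constant and the block-model limit for all motifs and parameter values allowed in the original. If no motif contains a mutual link, these are exactly the original conclusions. For concave neighborhood values it gives the same conclusions whenever a certain linearized problem has a unique maximizer. In the remaining case the finite-dimensional formula can fail, and Proposition \ref{prop:general} gives the formula that replaces it.

The proof rests on one observation. Positive motif values make all covariances between links non-negative, so these covariances are controlled by their sum, which is the variance of the number of links. A vanishing subsidy to links makes this variance at most $N^{5/2}$, where $N$ is the number of agents. By symmetry, a covariance between links on different pairs of agents appears in the sum at least a constant times $N^3$ times. It is therefore $O(N^{-1/2})$. The network then has nearly the same expected potential as a block model, and no more entropy, which gives the formula. Positive correlation also reduces convergence to the block model to the concentration of a single statistic, the number of links.

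\subsection{Related Literature}
The model, the entropy-adjusted potential and the statement being corrected are due to \citet{betancourt}. For undirected networks with one type, the result is due to \citet{cd}, who combine the large deviation principle of \citet{cv} with H\"older's inequality. \citet{mele} follows this route for directed networks. The closest recent work is \citet{magnanini}, who obtains the finite-dimensional reduction for the undirected edge--triangle model with types, again from a large deviation principle for colored graphons. The methods of \citet{cdembo} and \citet{eldan} avoid the regularity lemma, but they lead to an optimization over all product measures, which must still be reduced to blocks. The proof here needs neither the large deviation step nor the reduction step.

The tools come from the study of ferromagnets. Lemma \ref{lem:fkg} is the inequality of \citet{fkg}, and I include the coupling proof of \citet{holley}. Bounding covariances of monotone functions by those of sums goes back to \citet{lebowitz} and \citet{newman}. Using a small external field to suppress fluctuations is a standard device; see \citet{bcm} and \citet{bvs} for its use in ferromagnetic models. Positive correlation has been applied to fluctuations of exponential random graphs by \citet{gn} and \citet{mw}. My contribution is to combine these tools with the count of symmetric copies so that they yield the whole theorem.

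The phenomena behind the counterexamples are also known in other settings. The model with only links and mutual links is exactly solvable \citep[Theorem 2.1]{yz}. Limits of directed graphs must record the joint state of each pair \citep{dj}, and block models with this feature appear in \citet{hll}. Constraints can break the symmetry of a random graph \citep{lz,ky}. Proposition \ref{prop:general} is a version of the general variational formula of \citet{cd}; see \citet{bdgz} for a graphon formula with several states per pair. I claim no novelty for that formula.

\section{The Model}\label{sec:model}

\subsection{Networks and the stationary distribution}
There are $N$ agents, and agent $i$ has a type $\theta_i$ in a finite set $\Theta$. The type fractions $\hat w^N_\theta$ converge to limits $w_\theta>0$. A network $g$ is a set of directed links $ij$ with $i\ne j$. I write $x_\ell$ for the indicator of $\ell\in g$, and $x_A\coloneqq\prod_{\ell\in A}x_\ell$ for a set of links $A$. A \emph{pair} is an unordered set $\{i,j\}$, and it carries the two links $ij$ and $ji$.

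A motif $m$ is a network on $\{1,\dots,n_m\}$ with $\delta_m$ automorphisms and value $a_m$. The set $\mathcal M$ of motifs is finite. Let $\hat z_i\in\mathbb R_+^\Theta$ count the links from $i$ to each type. The potential of the game is
\begin{align}
\Phi_N(g)\coloneqq\sum_{m\in\mathcal M}\frac{a_m}{\delta_m}N^{2-n_m}\sum_{\varphi}x_{\varphi(m)}+\sum_{i}u_{\theta_i}(\hat z_i),
\end{align}
where $\varphi$ runs over injective maps from the nodes of $m$ to the agents. Given a noise level $\sigma\in(0,1)$, put $\beta\coloneqq(1-\sigma)/\sigma$. The objects of interest are
\begin{align}
\pi_N(g)\coloneqq\frac{e^{\beta\Phi_N(g)}}{Z_N},\qquad Z_N\coloneqq\sum_g e^{\beta\Phi_N(g)},\qquad \zeta_N\coloneqq\frac{\log Z_N}{N^2}.
\end{align}

\begin{assumption}\label{A}
Every motif with more than one link has $a_m>0$. Every $u_\theta:\mathbb R_+^\Theta\to\mathbb R$ is continuous, concave and positively homogeneous of degree one.
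\end{assumption}

I maintain this assumption throughout. \citet{betancourt} also requires $u_\theta$ to be increasing after a linear function is subtracted. The proofs do not need this, and both counterexamples satisfy it.

\subsection{Block models}
\begin{definition}
A \emph{pair kernel} $\nu$ is a family of distributions $\nu_{\theta\theta'}$ on $\{0,1\}^2$ with $\nu_{\theta\theta'}(s,s')=\nu_{\theta'\theta}(s',s)$. In the \emph{block model} $P_\nu$, distinct pairs are independent and $(x_{ij},x_{ji})$ has distribution $\nu_{\theta_i\theta_j}$.
\end{definition}

Pair kernels form a compact convex set. Write $r_{\theta\theta'}\coloneqq\nu_{\theta\theta'}(1,1)$ for the probability of a mutual link and $\psi_{\theta\theta'}\coloneqq\nu_{\theta\theta'}(1,0)+r_{\theta\theta'}$ for the probability of a link. The density of a motif is
\begin{align}\label{eq:b}
b[m,\nu]\coloneqq\sum_{\tau\in\Theta^{n_m}}\ \prod_{k}w_{\tau_k}\prod_{kl\in m,\ lk\notin m}\psi_{\tau_k\tau_l}\prod_{k<l:\ kl,lk\in m}r_{\tau_k\tau_l}.
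\end{align}
With $H$ denoting Shannon entropy, the \emph{entropy-adjusted potential} is the continuous function
\begin{align}
\Gamma(\nu)\coloneqq\beta\sum_{m}\frac{a_m}{\delta_m}b[m,\nu]+\beta\sum_\theta w_\theta\,u_\theta\big((w_{\theta'}\psi_{\theta\theta'})_{\theta'}\big)+\frac12\sum_{\theta,\theta'}w_\theta w_{\theta'}H(\nu_{\theta\theta'}).
\end{align}
Let $\Gind(\psi)$ be its value when the two links of each pair are independent, so that $r_{\theta\theta'}=\psi_{\theta\theta'}\psi_{\theta'\theta}$. This is the function in \citet{betancourt}. \textbf{The original statement} is that $\zeta_N\to\max\Gind$, and that the network converges to the block model of the maximizer when the maximizer is unique.

To define convergence, let $\mathcal F_N$ consist of the statistics
\begin{align}
\sum_{i\in S,\ j\in T,\ i\ne j}x_{ij}\qquad\text{and}\qquad\frac12\sum_{i\in S,\ j\in T,\ i\ne j}x_{ij}x_{ji},
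\end{align}
where $S$ and $T$ are sets of agents. There are at most $2\cdot4^N$ of them. Adding a link raises each by an amount in $[0,1]$. Define
\begin{align}
d(g,\nu)\coloneqq N^{-2}\max_{f\in\mathcal F_N}\big|f(g)-\E_{P_\nu}f\big|.
\end{align}
The first family alone gives the cut distance, with no relabeling of agents. Hence the colored cut distance between $g$ and the step function of $\psi$, which is the notion used by \citet{betancourt}, is at most $d(g,\nu)+O(1/N+\|\hat w^N-w\|_1)$.

I will often use the Gibbs variational principle, which is the non-negativity of relative entropy. For a function $W$ and a distribution $\mu$ on a finite set,
\begin{align}\label{eq:gibbs}
\E_\mu W+H(\mu)\le\log\sum e^{W},\qquad\text{with equality if and only if }\mu\propto e^W.
\end{align}

\section{Two Counterexamples}\label{sec:counter}

\subsection{Mutual links}
\begin{example}\label{ex:mutual}
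Take one type, $u=0$, and the single motif $m=\{12,21\}$ with $\beta a_m=\log5$. Pairs are independent under $\pi_N$. The mutual state has weight $5$ and the other three states have weight $1$. Hence $\zeta_N\to\frac12\log8$, and the link density converges to $3/4$.

Here $2\Gamma(\nu)=r\log5+H(\nu)$. By \eqref{eq:gibbs}, this reaches $\log 8$ only at the distribution $(1,1,1,5)/8$, which is not a product. So $\max\Gind<\frac12\log8$. Moreover,
\[
\Gind(\psi)=\tfrac12\psi^2\log5-\psi\log\psi-(1-\psi)\log(1-\psi)
\]
is strictly concave, since $\log5<4$. Its derivative at $3/4$ is $\frac34\log5-\log3>0$. Its maximizer is thus unique and exceeds $3/4$. Both original conclusions fail.
\end{example}

The original argument treats the density of mutual links as continuous in the cut distance, which it is not. A uniformly random tournament and a uniformly random symmetric network both converge to the constant $1/2$, but their mutual-link densities converge to $0$ and $1/2$.

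\begin{remark}
Pairs are also independent in the trade model of \citet{betancourt}. If a link costs $k$ and a mutual link is worth $v$, the link has probability
\[
\frac{e^{-\beta k}+e^{\beta(v-2k)}}{1+2e^{-\beta k}+e^{\beta(v-2k)}}
\]
for every $N$. This is smooth in the parameters, so that model has no phase transition at any $\sigma\in(0,1)$. The supply chain example in the same paper has no mutual links, and Theorem \ref{thm:main} confirms its variational formula.
\end{remark}

\subsection{Concave neighborhood values}
\begin{example}\label{ex:concave}
Take two types with $w_1=w_2=1/2$, and the single motif $m=\{21,31\}$ with $a_m=\delta_m=2$. Give both types the neighborhood value
\[
u(z)=\min\{z_1-2z_2,\,0\}=\big(\min\{z_1,2z_2\}+z_1+z_2\big)-z_1-3z_2 .
\]
The term in parentheses is continuous, concave, homogeneous and strictly increasing.

For a kernel, let $y_\theta\coloneqq(\psi_{1\theta}+\psi_{2\theta})/2$. The motif density is $(y_1^2+y_2^2)/2$. By concavity, the average neighborhood value is at most $\min\{\frac12-y_2,0\}$. Since $y^2/2+\min\{\frac12-y,0\}\le\frac18$ on $[0,1]$,
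\[
\max\Gind\le\max\Gamma\le\tfrac58\beta+\log2 .
\]
Now consider the network in which everyone links to all agents of type $1$ and to one fixed half of the agents of type $2$. Each neighborhood value is $o(N)$, and $3N/4+o(N)$ agents have in-degree $N-1$. Its potential is $(3/4+o(1))N^2$, so $\liminf\zeta_N\ge\frac34\beta$. The original formula fails whenever $\beta>8\log2$, for example at $\sigma=1/7$.
\end{example}

Assuming that $\Gind$ has a unique maximizer does not help. The gap survives small changes in the linear part of $u$, and for almost every such change the maximizer is unique. Indeed, the maximum is a convex function of the linear coefficients, and distinct maximizers give distinct subgradients.

The step that breaks down is Lemma 5 of \citet{betancourt}. It claims that $\int[H(h)+\kappa h]\le H(\|h\|_n)+\kappa\|h\|_n$ for every graphon $h$, where $H$ is now the binary entropy. Take $n=2$, $\kappa=-4$, and let $h$ be the indicator of a set of measure $1/4$. The left side is $-1$ and the right side is $\log2-2<-1$. The original proof also uses this lemma for linear neighborhood values, so it has a gap even where its conclusion is true.

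\section{The Block-Model Limit}\label{sec:main}

\subsection{The corrected theorem}
For a real $\Theta\times\Theta$ matrix $c$ with rows $c_\theta$, let $\Phi_N^c$ and $\Gamma_c$ be the functions obtained by replacing each $u_\theta(z)$ with $c_\theta\cdot z$. Let
\begin{align}
\mathcal C\coloneqq\{c:\ u_\theta(z)\le c_\theta\cdot z\text{ for all }\theta\in\Theta,\ z\in\mathbb R_+^\Theta\}.
\end{align}
Fix a minimizer $c^*$ of $\max_\nu\Gamma_c(\nu)$ over $c\in\mathcal C$; one exists by Lemma \ref{lem:dual} below. It is the tightest linear upper bound on neighborhood values. If $u$ is linear, its own coefficients are a minimizer, and I take $\Gamma_{c^*}=\Gamma$.

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{A} holds.
\begin{enumerate}
\item[(i)] The scaled normalization constant satisfies
\[
\max\Gamma\le\liminf_{N\to\infty}\zeta_N\le\limsup_{N\to\infty}\zeta_N\le\max\Gamma_{c^*}.
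\]
In particular, $\zeta_N\to\max\Gamma$ whenever $u$ is linear.
\item[(ii)] Suppose $\Gamma_{c^*}$ has a unique maximizer $\nu^*$. Then $\nu^*$ is the unique maximizer of $\Gamma$, and $\zeta_N\to\Gamma(\nu^*)$. For every $\eta>0$ there are $K,\kappa>0$ such that, for all $N$,
\[
\pi_N\{g:\ d(g,\nu^*)>\eta\}\le Ke^{-\kappa N^2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Recovering the original statement]
Suppose no motif contains a mutual link. Then $r$ enters $\Gamma$ and $\Gamma_c$ only through the entropy, which for given marginals is uniquely maximized by independence. All maximizers therefore have independent links, and $\max\Gamma=\max\Gind$. For linear $u$, Theorem \ref{thm:main} is then precisely the original statement, with its original uniqueness hypothesis. For nonlinear $u$, it gives the original conclusions with that hypothesis placed on $\Gamma_{c^*}$. Examples \ref{ex:mutual} and \ref{ex:concave} show that neither of the two corrections can be dropped.
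\end{remark}

The hypothesis in (ii) says that the linearized model does not have two coexisting phases. It holds for every $u$ if the motif and entropy terms have a strictly concave sum. This is the case if every motif has two nodes, since the motif term is then linear in $\nu$. It is also the case for arbitrary motifs when $\sigma$ is close to $1$, since the entropy term is strongly concave and the motif term is $\beta$ times a fixed polynomial.

\subsection{The ingredients of the proof}
The first lemma evaluates block models. Together with \eqref{eq:gibbs}, it gives the lower bound on $\zeta_N$.

\begin{lemma}\label{lem:block}
Uniformly over pair kernels, $\beta\,\E_{P_\nu}\Phi_N+H(P_\nu)=N^2\Gamma(\nu)+o(N^2)$.
\end{lemma}

The second is the only place where the signs of the motif values matter. I call a function increasing if adding a link never lowers it.

\begin{lemma}[Fortuin--Kasteleyn--Ginibre]\label{lem:fkg}
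Let $\mu\propto e^W$, where $W=\sum_A\alpha_Ax_A$ and $\alpha_A\ge0$ whenever $|A|\ge2$. Then $\Cov_\mu(f,h)\ge0$ for all increasing $f$ and $h$.
\end{lemma}

The third is the central step. For a real matrix $c$, introduce a subsidy $t$ per link:
\begin{align}
F_N^c(t)\coloneqq\log\sum_g\exp\big(\beta\Phi_N^c(g)+t|g|\big).
\end{align}

\begin{lemma}\label{lem:key}
Fix any real matrix $c$. For all large $N$ there is $t_N\in[0,N^{-1/2}]$ such that the pair marginals of $\mu_N\propto\exp(\beta\Phi_N^c+t_N|g|)$ form a pair kernel $\nu^N$ with
\begin{align}\label{eq:chain}
N^2\max\Gamma_c-o(N^2)\le F_N^c(0)\le F_N^c(t_N)\le N^2\Gamma_c(\nu^N)+o(N^2).
\end{align}
In particular, $F_N^c(0)/N^2\to\max\Gamma_c$.
\end{lemma}

The last is a finite-dimensional duality statement, needed only for nonlinear $u$.

\begin{lemma}\label{lem:dual}
A minimizer $c^*$ exists. If $\Gamma_{c^*}$ has a unique maximizer $\nu^*$, then $\Gamma(\nu^*)=\Gamma_{c^*}(\nu^*)$ and $\nu^*$ is the unique maximizer of $\Gamma$.
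\end{lemma}

\subsection{The remaining case}
In Example \ref{ex:concave}, the profitable network splits one type in two. Such splitting accounts for every failure of the formula $\zeta_N\to\max\Gamma$. A \emph{subdivision} replaces each type $\theta$ by finitely many subtypes, with positive weights that sum to $w_\theta$. Payoffs continue to depend only on the original types. Each subdivision $\Theta'$ has its own entropy-adjusted potential $\Gamma^{\Theta'}$.

\begin{proposition}\label{prop:general}
Under Assumption \ref{A} alone, $\zeta_N\to\sup_{\Theta'}\max_\nu\Gamma^{\Theta'}(\nu)$, where the supremum is over all subdivisions.
\end{proposition}

This identifies the limit under all the original hypotheses, although not by a finite-dimensional problem. It is not used in the proof of Theorem \ref{thm:main}.

\section{Conclusion}
The block-model limit follows from complementarity between links and symmetry between agents. The same argument shows where the original statement must change. A covariance within a pair has only order $N^2$ symmetric copies, too few to force it to vanish, so pairs must be kept intact. Concave neighborhood values make links substitutes, so they must be replaced by a linear bound, and that bound can be loose when phases coexist. When $u$ is nonlinear and $\Gamma_{c^*}$ has several maximizers, I have not determined when the supremum in Proposition \ref{prop:general} is attained without subdividing, or what the typical network is.

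\appendix
\numberwithin{equation}{section}
\begin{center}\huge\textbf{Appendix}\end{center}

\section{Proofs}
I use one consequence of compactness repeatedly. If a continuous function of $\nu$ has a unique maximizer, then any sequence along which it tends to its maximum converges to that maximizer. In particular, maximizers of uniformly vanishing perturbations of the function converge to it.

\subsection{Proofs of Lemmas}

\subsubsection{Proof of Lemma \ref{lem:block}}
Since pairs are independent, $H(P_\nu)=\sum_{i<j}H(\nu_{\theta_i\theta_j})$, and $\E_{P_\nu}x_{\varphi(m)}$ is the product of the $\psi$ and $r$ factors in \eqref{eq:b} at $\tau_k=\theta_{\varphi(k)}$. This gives the entropy and motif terms, because $\hat w^N\to w$ and only a fraction $O(1/N)$ of all maps fail to be injective.

The $\theta'$ coordinate of $\hat z_i/N$ has mean $w_{\theta'}\psi_{\theta_i\theta'}+o(1)$ and variance at most $1/N$. Since $u_\theta(\hat z_i)=Nu_\theta(\hat z_i/N)$ and $u_\theta$ is uniformly continuous on $[0,1]^\Theta$, Chebyshev's inequality gives the neighborhood term. No error bound depends on $\nu$. \qed

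\subsubsection{Proof of Lemma \ref{lem:fkg}}
After adding a constant, assume $f>0$, and let $\mu'\propto f\mu$. By the sign condition, the odds $\mu(g\cup\{\ell\})/\mu(g\setminus\{\ell\})$ are increasing in $g$. Since $f$ is increasing, the odds under $\mu'$ are at least those under $\mu$.

Run two Markov chains from the same network. At each step, draw a link $\ell$ and a number $U\in[0,1]$ uniformly. In each chain, make $\ell$ present exactly when $U$ is below its conditional probability given the other links, using $\mu$ for the first chain and $\mu'$ for the second. The first network always stays contained in the second. The distributions of the chains converge to $\mu$ and $\mu'$. Hence $\E_\mu h\le\E_{\mu'}h=\E_\mu[fh]/\E_\mu f$. \qed

\subsubsection{Proof of Lemma \ref{lem:key}}
Write $F=F_N^c$. The first inequality in \eqref{eq:chain} follows from \eqref{eq:gibbs} and Lemma \ref{lem:block}, applied to the linear model. The second holds for any $t_N\ge0$. It remains to choose $t_N$ and prove the third.

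\textbf{Choosing the subsidy.} The derivatives $F'(t)$ and $F''(t)$ are the mean and variance of $|g|$ under subsidy $t$. Since $0\le F'\le N^2$, the mean value theorem gives $t_N\in[0,N^{-1/2}]$ with $F''(t_N)\le N^{5/2}$. Under $\mu=\mu_N$, therefore,
\begin{align}\label{eq:var}
\sum_{\ell,\ell'}\Cov(x_\ell,x_{\ell'})=\Var|g|\le N^{5/2}.
\end{align}
Lemma \ref{lem:fkg} applies to $\mu$, so every term in this sum is non-negative.

\textbf{Using symmetry.} The distribution $\mu$ is invariant under type-preserving permutations of the agents. Its pair marginals thus form a pair kernel $\nu=\nu^N$. Let $\epsilon\coloneqq\min_\theta w_\theta/2$, and take $N$ so large that every type has at least $\epsilon N+3$ agents. Two links $\ell,\ell'$ on different pairs involve at least three agents. Relabeling them produces at least $(\epsilon N)^3$ distinct terms of \eqref{eq:var}, all equal. Hence
\begin{align}\label{eq:cov}
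0\le\Cov(x_\ell,x_{\ell'})\le\epsilon^{-3}N^{-1/2}.
\end{align}

\textbf{Factoring the motifs.} For a set of links $A$, let $s_A\coloneqq\sum_{\ell\in A}x_\ell$. The functions $s_A$, $x_A$ and $s_A-x_A$ are all increasing. By Lemma \ref{lem:fkg},
\[
0\le\Cov(x_A,x_B)\le\Cov(s_A,x_B)\le\Cov(s_A,s_B).
\]
If no pair carries both a link of $A$ and a link of $B$, the right side is at most $|A||B|\epsilon^{-3}N^{-1/2}$ by \eqref{eq:cov}. Splitting off the pairs of $\varphi(m)$ one at a time gives
\[
\E_\mu x_{\varphi(m)}=\E_{P_\nu}x_{\varphi(m)}+O(N^{-1/2}),
\]
uniformly in $\varphi$. The linear neighborhood terms have the same mean under $\mu$ and $P_\nu$. Therefore $\E_\mu\Phi_N^c=\E_{P_\nu}\Phi_N^c+O(N^{3/2})$.

Finally, $H(\mu)\le H(P_\nu)$ by subadditivity of entropy. The equality case of \eqref{eq:gibbs} and Lemma \ref{lem:block} give
\begin{align*}
F(t_N)&=\beta\,\E_\mu\Phi_N^c+t_N\E_\mu|g|+H(\mu)\\
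&\le\beta\,\E_{P_\nu}\Phi_N^c+H(P_\nu)+O(N^{3/2})=N^2\Gamma_c(\nu)+o(N^2). \tag*{\qed}
\end{align*}

\subsubsection{Proof of Lemma \ref{lem:dual}}
A continuous, concave, positively homogeneous function on $\mathbb R_+^\Theta$ is the infimum of the linear functions that lie above it \citep[Corollary 13.2.1]{rock}. So $\mathcal C$ is non-empty and $\Gamma=\inf_{c\in\mathcal C}\Gamma_c$. The set $\mathcal C$ is closed and convex. Taking $z$ to be a unit vector shows that its entries are bounded below.

The function $c\mapsto\max\Gamma_c$ is continuous. Evaluating $\Gamma_c$ at the kernel of the complete network shows that the function is at least a constant plus $\beta\sum w_\theta w_{\theta'}c_{\theta\theta'}$. It therefore attains its minimum on $\mathcal C$.

Suppose $\nu^*$ is the unique maximizer of $\Gamma_{c^*}$. For $c\in\mathcal C$ and $s\in(0,1)$, let $\nu_s$ maximize $\Gamma_{(1-s)c^*+sc}=(1-s)\Gamma_{c^*}+s\Gamma_c$. By minimality of $c^*$,
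\[
(1-s)\Gamma_{c^*}(\nu_s)+s\Gamma_c(\nu_s)\ge\Gamma_{c^*}(\nu^*)\ge\Gamma_{c^*}(\nu_s).
\]
Hence $\Gamma_c(\nu_s)\ge\Gamma_{c^*}(\nu_s)$. As $s\to0$ we have $\nu_s\to\nu^*$, so $\Gamma_c(\nu^*)\ge\Gamma_{c^*}(\nu^*)$. Taking the infimum over $c$ gives $\Gamma(\nu^*)=\Gamma_{c^*}(\nu^*)$. Since $\Gamma\le\Gamma_{c^*}$ everywhere, $\nu^*$ is the unique maximizer of $\Gamma$. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Put $c=c^*$ and $F=F_N^c$. The lower bound in (i) follows from \eqref{eq:gibbs} and Lemma \ref{lem:block}. Since $\Phi_N\le\Phi_N^c$, we have $\log Z_N\le F(0)$, and Lemma \ref{lem:key} gives the upper bound.

Now assume the hypothesis of (ii). By Lemma \ref{lem:dual}, $\nu^*$ uniquely maximizes $\Gamma$ and the two bounds in (i) agree. It remains to prove concentration. I first do so for the distribution $\mu=\mu_N$ of Lemma \ref{lem:key}, and $\E$ denotes its expectation.

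\textbf{Means.} By \eqref{eq:chain}, $\Gamma_c(\nu^N)\to\max\Gamma_c$, so $\nu^N\to\nu^*$. Writing $\rho(\nu)\coloneqq\sum w_\theta w_{\theta'}\psi_{\theta\theta'}$, it follows that
\begin{align}\label{eq:means}
\E|g|=N^2\rho(\nu^*)+o(N^2),\qquad\max_{f\in\mathcal F_N}|\E f-\E_{P_{\nu^*}}f|=o(N^2).
\end{align}

\textbf{The number of links.} Fix $\lambda\in\mathbb R$. Since $0\le F'\le N^2$ and $t_N\to0$,
\[
\log\E e^{\lambda|g|}=F(t_N+\lambda)-F(t_N)=F(\lambda)-F(0)+o(N^2).
\]
A subsidy $\lambda$ amounts to adding $\lambda/\beta$ to each entry of $c$, which adds $\lambda\rho$ to $\Gamma_c$. Applying Lemma \ref{lem:key} to this matrix and to $c$,
\begin{align}\label{eq:Lambda}
\frac{1}{N^2}\log\E e^{\lambda(|g|-\E|g|)}\to\Lambda(\lambda)\coloneqq\max_\nu\Big[\Gamma_c(\nu)-\Gamma_c(\nu^*)+\lambda\big(\rho(\nu)-\rho(\nu^*)\big)\Big].
\end{align}
If $\nu_\lambda$ attains this maximum, then $0\le\Lambda(\lambda)\le\lambda(\rho(\nu_\lambda)-\rho(\nu^*))$. As $\lambda\to0$ we have $\nu_\lambda\to\nu^*$, so $\Lambda(\lambda)=o(|\lambda|)$.

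\textbf{All other statistics.} For $f\in\mathcal F_N$, both $f$ and $h\coloneqq|g|-f$ are increasing. For either sign of $\lambda$, the functions $e^{\lambda f}$ and $e^{\lambda h}$ are monotone in the same direction. Lemma \ref{lem:fkg} and Jensen's inequality give
\begin{align}\label{eq:dom}
\E e^{\lambda(|g|-\E|g|)}\ge\E e^{\lambda(f-\E f)}\,\E e^{\lambda(h-\E h)}\ge\E e^{\lambda(f-\E f)}.
\end{align}
Given $\eta>0$, fix $\lambda>0$ with $\Lambda(\pm\lambda)<\lambda\eta/4$. By \eqref{eq:Lambda}, \eqref{eq:dom} and Markov's inequality, for all large $N$ and all $f\in\mathcal F_N$,
\[
\mu\{|f-\E f|>\eta N^2/2\}\le2e^{-\lambda\eta N^2/4}.
\]
With \eqref{eq:means} and a union bound, $\mu\{d(g,\nu^*)>\eta\}\le4^{N+1}e^{-\lambda\eta N^2/4}$ for large $N$.

\textbf{Returning to $\pi_N$.} Since $\beta\Phi_N\le\beta\Phi_N^c+t_N|g|$, every network satisfies
\[
\pi_N(g)\le\mu(g)\,e^{F(t_N)}/Z_N .
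\]
Both $F(t_N)$ and $\log Z_N$ equal $N^2\Gamma(\nu^*)+o(N^2)$, so the last factor is $e^{o(N^2)}$. The claimed bound follows for large $N$ with $\kappa=\lambda\eta/8$. A suitable $K$ covers the finitely many remaining $N$. \qed

\subsection{Proof of Proposition \ref{prop:general}}
Given a subdivision, assign subtypes to agents in asymptotically correct proportions. This leaves $\Phi_N$ unchanged, so \eqref{eq:gibbs} and Lemma \ref{lem:block} give $\liminf\zeta_N\ge\max\Gamma^{\Theta'}$.

For the upper bound, draw $g$ from $\pi_N$ and reveal its pairs in a fixed order. Let $p_{ij}$ be the conditional distribution of $(x_{ij},x_{ji})$ given the earlier pairs, and let $p_{ii}$ be the point mass at $(0,0)$. Then $p$ is a random pair kernel for the subdivision $\Theta'$ in which each agent $i$ is its own subtype, of weight $w_{\theta_i}/(N\hat w^N_{\theta_i})=(1+o(1))/N$. By \eqref{eq:gibbs} and the chain rule for entropy,
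\begin{align}\label{eq:rule}
\log Z_N=\E\Big[\beta\Phi_N(g)+\sum_{i<j}H(p_{ij})\Big].
\end{align}
For $f\in\mathcal F_N$, the difference $f(g)-\E_{P_p}f$ is a sum of at most $N^2/2$ martingale differences, one per pair, each bounded by $2$. By Azuma's inequality, its absolute value exceeds $\eta N^2$ with probability at most $2e^{-\eta^2N^2/4}$. A union bound shows that $d\coloneqq d(g,p)\to0$ in probability.

The motif terms are handled by the usual counting argument \citep{lovasz}. Write $x_{\varphi(m)}$ as a product with one factor for each linked pair of nodes of $m$, and replace these factors one at a time by their means under $p$. Fix the images of all nodes except the two in the factor being replaced. The sum over those two images changes by
\[
\sum_{i\ne j}\alpha_i\alpha'_j(y_{ij}-\E_{P_p}y_{ij}),
\]
where $y_{ij}$ is $x_{ij}$ or $x_{ij}x_{ji}$, and $\alpha_i,\alpha'_j\in[0,1]$. This expression is bilinear, so its absolute value is largest when $\alpha$ and $\alpha'$ are indicators of sets. It is therefore at most $2N^2d$. Each motif term of $\Phi_N$ thus changes by $O(N^2d)$ in total.

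For the neighborhood terms, let $T$ be the agents of type $\theta$, and let $S$ be those for whom $\hat z_{i\theta}-\E_{P_p}\hat z_{i\theta}$ has a given sign. This gives $\sum_i|\hat z_{i\theta}-\E_{P_p}\hat z_{i\theta}|\le2N^2d$. By homogeneity and uniform continuity of $u$, replacing each $\hat z_i$ by $\E_{P_p}\hat z_i$ changes $\Phi_N/N^2$ by an amount that vanishes with $d$.

After division by $N^2$, the bracket in \eqref{eq:rule} therefore differs from $\Gamma^{\Theta'}(p)$ by a bounded quantity that tends to zero in probability. Hence $\zeta_N=\E\,\Gamma^{\Theta'}(p)+o(1)$, which is at most the supremum in the statement plus $o(1)$. \qed

\end{document}
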